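\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\cc}{\gamma}
\newcommand{\ee}{\varepsilon}
\newcommand{\ww}{\wedge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\mathrm{vol}}

\title[Non-vanishing of Godbillon-Vey invariants for families]{Non-vanishing of the Godbillon-Vey invariants for families of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $1$-parameter family of codimension $q$ foliations has a characteristic
class of degree $2q+2$, the Fuks-Lodder-Kotschick class. We prove that it
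is non-trivial for real foliations of every codimension, including
codimension one. It realises every smooth function of the parameter, even
on families whose classical Godbillon-Vey invariants all vanish.
\end{abstract}

\maketitle

This paper determines the values taken by the Godbillon-Vey invariant for
families of foliations. Let $\FF_t$ be a smooth family of transversely
oriented codimension $q$ foliations on $M$, defined by $q$-forms $\al$ with
$d\al=\al\ww\bb$, and write a dot for $\partial/\partial t$. Besides the
classical invariant $GV(\FF_t)=[\bb\ww(d\bb)^q]$ of~\cite{GV}, there is the class
$$
TGV(\FF_t)=[\dot\bb\ww\bb\ww(d\bb)^q]\in H^{2q+2}(M,\R) \ .
$$
For $q=1$ it goes back to Gelfand, Feigin and Fuks~\cite{GFF,Fuks}, see also
Lodder~\cite{Lodder}. Kotschick~\cite{K} proved that it is well-defined for
all $q$, and established a series of vanishing theorems. Asuke~\cite{A1}
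proved further vanishing theorems. He also showed that the transversely
holomorphic analogue is non-trivial, by changing the framing of the
canonical bundle, and recorded that no non-trivial real example seemed to be
known. For more recent work on characteristic classes of deformations
see~\cite{A2}.

We show that the invariant is subject to no restrictions.

\begin{thm}\label{t:main}
For every $q\geq 1$ there is a closed connected oriented manifold $M$ of
dimension $2q+2$ with the following property. For every $f\in C^\infty(\R)$
there is a $C^\infty$ family $\FF_t$ of transversely oriented codimension
$q$ foliations on $M$ such that, for all $t\in\R$,
$$
\langle TGV(\FF_t),[M]\rangle=f(t)\qquad\text{and}\qquad GV(\FF_t)=0 \ .
$$
For $q=1$, $M$ is the product of a $3$-manifold and a circle.
\end{thm}

The dimension is the smallest possible, and $TGV$ maps the cobordism group
of families onto $C^\infty(\R)$. The theorem also settles the question left
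open at the end of Section~4 of~\cite{K}: a codimension one foliation with
$GV=0$ can have a deformation with non-zero invariant.

For $q\geq2$ non-vanishing can be seen in explicit examples, related to
those of Heitsch~\cite{He} and Rasmussen~\cite{Ra}. The main work is in
codimension one. There we start from a Lie algebra cycle and integrate it to
a $3$-chain of diffeomorphisms at distance $\ee$ from the identity. Its
invariant has order $\ee^3$, and its boundary is much smaller. To fill this
boundary, we show that a small $2$-cycle with vanishing Godbillon-Vey
invariant is homologous to a bounded number of quadratically smaller ones.
Iteration produces an infinite tree of cycles, which decay so quickly that
they can be combined into a single smooth one. The cancellation of infinitely
many disjointly supported copies is an idea of Mather~\cite{M1}, used for
differentiable maps by Sergeraert~\cite{Se} and Tsuboi~\cite{T1}. Other
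borrowed ideas are credited where they occur.

Section~\ref{s:flat} expresses the invariant as a group cocycle.
Section~\ref{s:small} contains the analysis of small diffeomorphisms, and
Section~\ref{s:fill} the filling theorem. We prove Theorem~\ref{t:main} for
$q=1$ in Section~\ref{s:one}, and for $q\geq2$ in Section~\ref{s:higher}.
Section~\ref{s:last} comments on the scope of the method.

Groups are discrete when we take their homology, which has integer
coefficients unless stated otherwise. We write $[g,h]=ghg^{-1}h^{-1}$.

\section{Families of flat bundles}\label{s:flat}

From now on we normalise $\bb$ by $d\al=\bb\ww\al$, which affects only
signs. For closed oriented $M$ of dimension $2q+2$ put
$I(t)=\langle TGV(\FF_t),[M]\rangle$. If $\hat\bb$ is any $1$-form on
$M\times\R$ that restricts to $\bb$ on each slice, then
\begin{equation}\label{eq:total}
\int_M\hat\bb\ww(d\hat\bb)^{q+1}=\pm(q+1)\,I(t)\,dt \ ,
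\end{equation}
compare~\cite[Section~6]{K}. To see this, write $\hat\bb=\bb+h\,dt$, and use
that $(d\bb)^{q+1}=0$ and that $dh\ww\bb\ww(d\bb)^q$ is exact on each slice.
In particular $I$ is defined for families on the fibres of a bundle over
$T=\R/2\pi\Z$. Pulling back to $\R$ turns these into families on a fixed manifold.

To realise all $f$ it suffices to find one family for which $I$ is periodic
and nowhere zero. A primitive $\Theta$ of $I$ is then a diffeomorphism of
$\R$, and the family $\FF_{h(t)}$ with $h(t)=\Theta^{-1}(\int_0^tf)$ has
invariant $I(h)\dot h=f$.

Let $G$ be the group of compactly supported diffeomorphisms
$(x,t)\mapsto(g(x,t),t)$ of $\R\times T$. A prime denotes $\partial_x$, and
integrals without a specified variable are over $x\in\R$. Put
$\ell_g=\log g'$ and $V_g=(\ell_g,\dot\ell_g,\ell_g')$, and define
$$
b(g,h)=\int(\ell_g\circ h)\,\ell_h' \ ,\qquad
c(g_0,\dots,g_3)=\int\vol(V_{g_0},\dots,V_{g_3}) \ ,
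$$
where $\vol$ is the oriented volume of a tetrahedron in $\R^3$. Both take
values in $C^\infty(T)$. The first is the Bott-Thurston $2$-cocycle. The
second is a homogeneous $3$-cocycle. It is invariant under right
translations because $V_{gh}$ is obtained from $V_g\circ h$ by an affine map
of determinant $h'$ that does not depend on $g$. The next lemma is an
instance of Bott's formulas~\cite{Bott}.

\begin{lem}\label{l:susp}
Let $N$ be a closed connected oriented $3$-manifold. A homomorphism
$\pi_1N\to G$ defines a family of codimension one foliations on
$N\times S^1$ with $I=\pm c([N])$. Each of them has a leaf $N\times\{pt\}$
with trivial holonomy.
\end{lem}
\begin{proof}
Take the suspension, closing up the fibre $\R$ to a circle outside the
supports. Triangulate $N$, and choose an equivariant smooth partition of unity
$\lambda_v$ on $\tilde N$ subordinate to the open stars of the vertices.
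Choose $g_v$ in the image of $\pi_1N$ with $g_{\cc v}=g_v\cc^{-1}$. The
invariant function $\sum\lambda_vg_v$ trivialises the bundle. The foliations
are defined by $\exp(\sum\lambda_v\ell_{g_v})dx$, so we can take
$\hat\bb=\sum\ell_{g_v}d\lambda_v$. Regarding the $\lambda_v$ as barycentric
coordinates, the integral of $\hat\bb\ww(d\hat\bb)^2$ over a $3$-simplex is
$\pm2\,\vol(V_{g_0},\dots,V_{g_3})\,dx\ww dt$. Now apply~\eqref{eq:total}.
\end{proof}

The following lemma will remove the classical invariant.

\begin{lem}\label{l:surgery}
Let $\Gamma$ be a perfect group, and $N$ a closed connected oriented manifold
of dimension $n\geq3$ with a map to $B\Gamma$. Then $N$ is bordant over
$B\Gamma$ to a connected $N'$ for which
$H_{n-1}(N',\Q)\to H_{n-1}(\Gamma,\Q)$ is zero.
\end{lem}
\begin{proof}
Choose disjoint circles forming a basis of $H_1(N,\Q)$, and let $N_0$ be the
complement of their tubular neighbourhoods. In $B\Gamma$ the circles bound
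compact connected oriented surfaces $S_i$. Attaching the $S_i\times D^{n-1}$ gives a
bordism to $N'=N_0\cup\bigcup_i(S_i\times S^{n-2})$. The spheres $S^{n-2}$
are non-zero in the homology of the new pieces, and the circles are
independent in $N$. So the Mayer-Vietoris sequence shows that
$H_{n-1}(N',\Q)$ is generated by the homology of the pieces. An
$(n-1)$-cycle in $N_0$ misses the circles, hence is rationally trivial in
$N$. On $S_i\times S^{n-2}$ the map factors through $S_i$, which is homotopy
equivalent to a graph.
\end{proof}

We shall combine this with the theorem of Rybicki~\cite{Ry} and
Tsuboi~\cite{T2} that, for any smooth foliation, the identity component of
the group of compactly supported $C^\infty$ diffeomorphisms mapping each leaf
to itself is perfect. In particular $G$ is perfect.

\section{Small diffeomorphisms}\label{s:small}

We use Gevrey norms, as in Marco and Sauzin~\cite{MS}. For $u$ on
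$\R\times T$ let
$$
\|u\|_\rho=\sum_{j,k\geq0}\frac{\rho^j}{j!^2\,k!^2}\,
\sup|\partial_x^j\partial_t^ku| \ ,
$$
and let $\|u\|_\rho^*$ be the same sum without the term $j=k=0$. Then
\begin{equation}\label{eq:norms}
\begin{gathered}
\|uv\|_\rho\leq\|u\|_\rho\|v\|_\rho \ ,\qquad
\|u'\|_{\rho/2}\leq3\rho^{-1}\|u\|_\rho \ ,\\
\|u\circ(\id+v)\|_\rho\leq\|u\|_{2\rho+2\|v\|^*_\rho} \ .
\end{gathered}
\end{equation}
The first two inequalities are immediate. For the third, let $U(X,S)$ and
$V(X,S)$ majorise the Taylor series of $u$ and $v$, omitting the constant
term of $V$. The composition is majorised by $U(X+V,S)$. A monomial $X^aS^b$
in $(X+V)^jS^k$ is a product of $S^k$ and $j$ non-constant monomials
$X^{a_i}S^{b_i}$, and the claim follows from
$j!\,k!\prod a_i!\,b_i!\leq2^ja!\,b!$. To check this, let $j_1$ be the number
of non-zero $a_i$. Use $j!\leq2^jj_1!(j-j_1)!$, and apply the inequality
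$n!\prod_{i=1}^n d_i!\leq(\sum d_i)!$ for positive integers $d_i$ to the
exponents of $X$ and to those of $S$.

By induction, \eqref{eq:norms} gives
\begin{equation}\label{eq:prod}
\|g_1\cdots g_N-\id\|_\rho\leq\sum\|g_i-\id\|_{4\rho}
\end{equation}
whenever the right-hand side is at most $\rho$. Similarly, if
$\|u\|_{4\rho}\leq\rho$, then both the inverse of $\id+u$ and the time-one map
of $u\partial_x$ differ from $\id$ by at most $\|u\|_{4\rho}$ in the norm
$\|\cdot\|_\rho$. Indeed, their Picard iterates stay in that ball, which is
closed under uniform limits. Step and bump functions will always be made
from affine rescalings of functions of Gevrey order $3/2$, all of whose norms
are finite.

To keep track of uniformity we work with families. Let $\NN$ be a set with
functions $\ee\colon\NN\to(0,1)$ and $\rho\colon\NN\to(0,\frac14]$ such that
all the sets $\NN_K=\{\ee\leq\rho^K\}$ are non-empty. A statement holds
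\emph{eventually} if it holds on some $\NN_K$. Families indexed by $\NN$ are
identified if they eventually agree.

Let $A$ consist of the families $u$ of functions on $\R\times T$ such that,
for some constant $C$, eventually
$$
\|u\|_{\rho/C}\leq\rho^{-C}\qquad\text{and}\qquad
\operatorname{supp}u\subset[\rho/C,1-\rho/C]\times T \ .
$$
Define $A_T$ in the same way for functions of $t$, without the support
condition. Then $A$ is closed under products, under $\partial_x$, and under
multiplication by $x$ and by $A_T$. For every $C$ it contains a
\emph{cut-off} $\chi(x)$ equal to $1$ on $[\rho/C,1-\rho/C]$. Put
$R=A/\ee A$ and $R_T=A_T/\ee A_T$. These are real vector spaces, and $R$ is a
Lie algebra with $[u,v]=uv'-u'v$. The sequence
\begin{equation}\label{eq:exact}
0\longrightarrow R\stackrel{\partial_x}{\longrightarrow}R
\stackrel{\int}{\longrightarrow}R_T\longrightarrow0
\end{equation}
is split exact, because the same holds for $A$ and $A_T$, compatibly with
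multiplication by $\ee$.

For $p\geq1$ let $F^p=\{\id+\ee^pu : u\in A\}$. Since $\ee$ is eventually
smaller than any power of $\rho$, the above estimates and Taylor's formula
show that the $F^p$ are normal subgroups of the group $F^1$, with
$F^p/F^{p+1}=R$. For $g=\id+\ee^iu$ and $h=\id+\ee^jv$ they give
\begin{equation}\label{eq:lead}
\begin{aligned}
{[g,h]}&\in\id-\ee^{i+j}[u,v]+\ee^{i+j+1}A \ ,\\
b(g,h)&\in\ee^{i+j}\textstyle\int u'v''+\ee^{i+j+1}A_T \ .
\end{aligned}
\end{equation}
Conjugation by an increasing affine map of $[0,1]$ into itself maps $F^p$ into
$F^p$. So does conjugation by a fixed $t$-independent diffeomorphism $\psi$
with compact support in $(0,1)$, provided $\psi^{\pm1}-\id$ have some finite
norm. This follows from~\eqref{eq:norms}, since
$\|\psi^{\pm1}-\id\|^*_\sigma=O(\sigma)$. The flow of a bump function times a
polynomial consists of such diffeomorphisms, as one sees by subdividing time.

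The next proof adapts the rolling-up and fixed point argument of
Mather~\cite{M2} so that all the factors are small.

\begin{prop}\label{p:comm}
Every element of $F^{2p}$ is a product of four commutators of elements of $F^p$.
\end{prop}
\begin{proof}
Write $g_1\sim_mg_2$ if $g_1g_2^{-1}$ is a product of $m$ such commutators.
Put $\delta=\ee^p$ and $\tau(x)=x+\delta$. Fix a closed interval
$J\subset(0,1)$, and a step function $\kappa$ passing from $0$ to $1$ in the
interior of $J$. We first move any $g\in F^{2p}$ into $J$.

Choose $C$ so that, with $\sigma=\rho/C$, eventually
$r=\|g-\id\|_\sigma\leq\ee^{2p}\rho^{-C}$. The locally finite product
$$
h=g\cdot\tau g\tau^{-1}\cdot\tau^2g\tau^{-2}\cdots
$$
satisfies $h\tau h^{-1}=g\tau$. It is the identity to the left of the support
of $g$, and commutes with $\tau$ far to the right. At most $3/\delta$ factors
contribute on $(-\infty,2]$, so~\eqref{eq:prod} gives
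$\|h-\id\|_{\sigma/4}\leq3r/\delta$. Both this bound and $\delta$ are
eventually negligible compared with $\rho$. Beyond such a negligible distance
to the right of the support,
$$
h(x,t)=x+\lambda(t)+\mu(x,t) \ ,
$$
with $\mu$ of period $\delta$ and mean zero in $x$. For such a function
$\|\mu\|_{\sigma/16}\leq\delta^2\|\mu''\|_{\sigma/16}$. Put
$k=\id+\kappa\mu$ and $\Psi_J(g)=[k,\tau]$. Then $\Psi_J(g)$ is supported in
$J$, and~\eqref{eq:norms} and~\eqref{eq:prod} give
\begin{equation}\label{eq:Psi}
\|\Psi_J(g)-\id\|_{\sigma/64}\leq C_J\,\delta\sigma^{-2}\,\|g-\id\|_\sigma \ .
\end{equation}
For given $C$ this holds eventually, uniformly in $g$. For each fixed index in
$\NN$, the map $\Psi_J$ is continuous in the $C^\infty$ topology.

The map $f=hk^{-1}$ conjugates $\Psi_J(g)\tau$ to $g\tau$. It is the identity
to the left of $J\cup\operatorname{supp}g$, and translation by $\lambda$ to
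the right, again up to negligible distances. Take a cut-off $\chi$ equal to
$1$ on an interval containing this set with margins of order $\rho$, and let
$\phi^s$ be the flow of $\chi\partial_x$. Define $\tilde f$ to be $f$ up to
the middle of the right margin, and $\phi^\lambda$ from there on. Then
$\tilde f$ and $\phi^\delta$ lie in $F^p$. As $\phi^\lambda$ commutes with
$\phi^\delta$, the map $\tilde f$ conjugates $\Psi_J(g)\phi^\delta$ to
$g\phi^\delta$. Thus
$$
g=[\tilde f,\Psi_J(g)\phi^\delta]\,\Psi_J(g) \ ,\qquad\text{so}\qquad
g\sim_1\Psi_J(g) \ .
$$

Now fix $\psi$ as above, supported in $(0,\frac12)$ and affine of slope $64$
on a small interval $J_0$. Fix also $J_1\subset(\frac12,1)$. Conjugating
$g\sim_1\Psi_{J_1}(g)$ by $\psi$ does not change the right-hand side. Hence
$g\sim_2\psi g\psi^{-1}$ for all $g\in F^{2p}$.

At the cost of one commutator we may assume that $g$ is supported in $J_0$.
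Choose $\sigma=\rho/C$ with $C\geq64$ and
$r=\|g-\id\|_{4\sigma}\leq\ee^{2p}\rho^{-C}$. For each index, the set
$\mathcal K$ of all $a$ supported in $J_0$ with $\|a-\id\|_\sigma\leq r$ is
convex and $C^\infty$ compact. For $a\in\mathcal K$ we have
$\|ga-\id\|_\sigma\leq2r$, and therefore
$\|\psi ga\psi^{-1}-\id\|_{64\sigma}\leq128r$. By~\eqref{eq:Psi}, eventually
$$
a\longmapsto\Psi_{J_0}(\psi ga\psi^{-1})
$$
maps $\mathcal K$ to itself. The Schauder-Tychonoff theorem gives a fixed
point for each index. These form an element $a\in F^{2p}$ with $ga\sim_3a$,
so $g$ is a product of three commutators.
\end{proof}

\section{Filling small cycles}\label{s:fill}

We need a version of the Gelfand-Fuks calculation of the central extensions
of vector fields~\cite{Fuks} that assumes only additivity. For algebraic
results of this kind see Skryabin~\cite{Sk}.

\begin{lem}\label{l:lie}
Let $p\geq5$, and let $B_1,\dots,B_{p-1}$ be biadditive maps from $R\times R$
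to an abelian group. Suppose that $B_i(u,v)=-B_{p-i}(v,u)$, and that
\begin{equation}\label{eq:jac}
B_i(u,[v,w])+B_j(v,[w,u])+B_k(w,[u,v])=0
\end{equation}
for all positive $i,j,k$ with sum $p$. Then there are additive maps $\lambda$
on $R$ and $\nu$ on $R_T$ such that
$B_i(u,v)=\lambda([u,v])+\nu(\int u'v'')$ for all $i$.
\end{lem}
\begin{proof}
Polynomials in $x$ act on $R$ by the bracket, and on any given element they
act like their products with a suitable cut-off. The identity
\begin{equation}\label{eq:perf}
2u=[1,xu]-[x,u]
\end{equation}
therefore shows that brackets generate $R$ additively.

We first claim that a biadditive form $D$ on $R$ vanishes if it is invariant
under $1,x,x^2,x^3$. Let the rational Weyl algebra in $x,y$ act on
$R\otimes_\Z R$, with one variable for each factor. The operators $L$ with
$D\circ L=0$ form a right ideal. It contains
$$
\partial_xP(x)+\partial_yP(y)-2P'(x)-2P'(y)
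$$
for $P(Z)=1,Z,Z^2,Z^3$, where $P'=dP/dZ$ and products are compositions of
operators. Hence it contains this operator for every $P$ of degree at most
$3$ in $Z$ with coefficients in $\Q[x,y]$. Put $s=y-x$. Taking
$P=(Z-x)^2(Z-y)$ and $P=Z-x$ shows that the ideal contains $s^2$ and
$s\partial_y-3$. Since $(s\partial_y-3)s=s^2\partial_y-2s$, it contains $s$,
and hence $3$. This proves the claim.

Next put $D_i=B_{i+1}-B_i$ for $1\leq i\leq p-2$. Subtracting two instances
of~\eqref{eq:jac} gives
$$
D_i(u,[v,w])=D_j(v,[w,u])\qquad\text{for }i+j\leq p-2 \ .
$$
With $j=1$ we obtain $D_1=\dots=D_{p-3}=:D$. We also have
$D_i(u,v)=D_{p-1-i}(v,u)$. As $p\geq5$, it follows that $D$ is symmetric and
that $D_{p-2}=D$. The displayed identity now says that $D$ is invariant. So
$D=0$, and all the $B_i$ equal one antisymmetric cocycle $B$.

By~\eqref{eq:perf} and the cocycle identity, $B(f,u)=0$ if $f$ vanishes on the
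support of a cut-off that equals $1$ on the support of $u$. So for
$f\in\Q[x]$ we can define $B(f,u)=B(\chi f,u)$, using any cut-off that is $1$
on a large enough interval. For polynomials $f,g$ we then have
\begin{equation}\label{eq:fg}
B([f,g],u)=B(f,[g,u])-B(g,[f,u]) \ ,
\end{equation}
and $B$ is invariant under $f$ whenever $B(f,\cdot)=0$.

We now subtract cocycles of the asserted form from $B$.
By~\eqref{eq:exact} there is a $\lambda$ with $\lambda(u')=B(1,u)$, so we may
assume $B(1,\cdot)=0$. Then~\eqref{eq:fg} gives $B(f,u')=-B(f',u)$. In
particular $B(x,u)$ depends only on $\int u$. Since $\int[x,u]=-2\int u$ and
$\int[1,u]=0$, we can also arrange $B(x,\cdot)=0$. Now $B(x^2,u)$ depends only
on $\int u$, and~\eqref{eq:fg} for $f=x$, $g=x^2$ reads
$B(x^2,u)=2B(x^2,u)$. So $B(x^2,\cdot)=0$, and $B(x^3,u)$ depends only on
$\int u$. Finally, $\int f'u''$ is zero for $f=1,x,x^2$, and is $6\int u$ for
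$f=x^3$. Subtracting a suitable $\nu(\int u'v'')$ achieves $B(x^3,\cdot)=0$.
What remains of $B$ vanishes by the claim.
\end{proof}

Let $\pi$ be the fundamental group of the closed oriented surface of genus
$27$, with its standard generators. Fix a bar cycle $z$ representing its
fundamental class.

\begin{prop}\label{p:step}
Let $k\geq1$.
\begin{enumerate}
\item If $b$ vanishes on a class in $H_2(F^3)$, then the image of this class
in $H_2(F^1)$ comes from $H_2(F^k)$.
\item If $b$ vanishes on a class in $H_2(F^{2k})$, then the image of this class
in $H_2(F^k)$ is a finite sum of classes $\varphi_*z$, where
$\varphi\colon\pi\to F^k$ and $b(\varphi_*z)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use Hopf's formula. A free presentation $\Gamma=\Phi/\mathcal R$ gives a
central extension $\tilde\Gamma=\Phi/[\Phi,\mathcal R]$, and $H_2(\Gamma)$ is
the intersection of its kernel with $[\tilde\Gamma,\tilde\Gamma]$. A product
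of $m$ commutators in the kernel is the class of a surface of genus $m$.

(1) Take $\Gamma=F^1$, and let $\tilde F^i$ be the preimage of $F^i$. Let
$E^p\subset\tilde F^p$ be the normal subgroup generated by the
$[\tilde F^i,\tilde F^j]$ with $i+j\geq p$. Our class $\zeta$ lies in $E^6$.
Since $[\tilde F^1,E^p]\subset E^{p+1}$, commutators of lifts of
$\id+\ee^iu$ and $\id+\ee^{p-i}v$ define biadditive maps $B_i(u,v)$ into the
abelian group $E^p/E^{p+1}$. Their values generate it, and they
satisfy~\eqref{eq:jac} by the Hall-Witt identity.

Map $\tilde\Gamma$ to the central extension $F^1\times A_T$ defined by $b$.
By~\eqref{eq:lead}, $E^p$ goes into $F^p\times\ee^pA_T$, and the induced
homomorphism
$$
E^p/E^{p+1}\longrightarrow R\oplus R_T
$$
sends $B_i(u,v)$ to $(-[u,v],2\int u'v'')$. By Lemma~\ref{l:lie} it is
injective for $p\geq5$. As $b(\zeta)=0$, the image of $\zeta$ in
$F^1\times A_T$ is trivial. Inductively, $\zeta\in E^p$ for every $p$.

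By Proposition~\ref{p:comm}, $\tilde F^{2k}$ is contained in the normal
subgroup $[\tilde F^k,\tilde F^k]$ modulo the centre. Therefore
$$
\zeta\in E^{4k}\subset[\tilde F^1,\tilde F^{2k}]\subset[\tilde F^k,\tilde F^k] \ ,
$$
and $\zeta$ comes from $H_2(F^k)$.

(2) Take $\Gamma=F^k$, and write the class as
$\prod_{i=1}^m[\tilde g_i,\tilde h_i]$ with $g_i,h_i\in F^{2k}$. By
Proposition~\ref{p:comm}, the $i$th partial product of the $[g_i,h_i]$ has a
lift $s_i$ that is a product of four commutators in $\tilde\Gamma$. Take
$s_0=s_m=1$. Our class is the sum of the genus $9$ classes
$\zeta_i=s_{i-1}[\tilde g_i,\tilde h_i]s_i^{-1}$.

Conjugate the representations defining $\zeta_1,\dots,\zeta_i$ by affine maps
into disjoint subintervals of $(0,1)$, and multiply them. This gives one
representation of the genus $9$ surface group in $F^k$. Its class $\theta_i$
satisfies $b(\theta_i)=b(\zeta_1)+\dots+b(\zeta_i)$, by the formula for $b$.
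With $\theta_0=0$ we have
$$
\sum_i\zeta_i=\theta_m+\sum_i(\zeta_i+\theta_{i-1}-\theta_i) \ .
$$
Each of the $m+1$ summands on the right has genus at most $27$ and is
annihilated by $b$.
\end{proof}

Call a triple $(\ee,\rho,\varphi)$, with $0<\ee<1$, $0<\rho\leq\frac14$ and
$\varphi\colon\pi\to G$ a homomorphism, \emph{admissible} if
$b(\varphi_*z)=0$ and each standard generator $\cc$ satisfies
$$
\|\varphi(\cc)-\id\|_\rho\leq\ee^3 \ ,\qquad
\operatorname{supp}\varphi(\cc)\subset[\rho,1-\rho]\times T \ .
$$

\begin{thm}\label{t:fill}
For every $\rho\in(0,\frac14]$ there are $\ee_0,C>0$ with the following
property. If $(\ee,\rho,\varphi)$ is admissible and $\ee<\ee_0$, then
$\varphi_*z=\partial y$ for a $3$-chain $y$ in $G$ with $\sup_T|c(y)|\leq C\ee$.
\end{thm}
\begin{proof}
Let $\NN$ be the set of all admissible triples, with all values of $\rho$
allowed. The third components together form a homomorphism $\pi\to F^3$. By
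the two parts of Proposition~\ref{p:step}, its class in $H_2(F^1)$ is the sum
of the classes of $m$ homomorphisms $\pi\to F^7$, each annihilated by $b$.
All these homomorphisms take values in $[F^1,F^1]$, by Proposition~\ref{p:comm}.

These facts involve only finitely many elements and relations. So there is a
finitely presented group $\Pi$ mapping to $F^1$, through which our
homomorphisms factor as $\iota,\iota_1,\dots,\iota_m\colon\pi\to[\Pi,\Pi]$,
such that
\begin{equation}\label{eq:univ}
\iota_*z=\sum_j\iota_{j*}z\qquad\text{in }H_2(\Pi) \ .
\end{equation}
Fix a sufficiently large $K$. Evaluation at any
$n=(\ee,\rho,\varphi)\in\NN_K$ then gives a homomorphism
$\ev_n\colon\Pi\to G$ such that:
\begin{itemize}
\item $\ev_n\circ\iota=\varphi$;
\item for each generator $\cc$ of $\Pi$, $\ev_n(\cc)$ is supported in $[0,1]$
and $\|\ev_n(\cc)-\id\|_{\rho/K}\leq\ee\rho^{-K}$;
\item the triples $n_j=(\ee^2,\rho/K,\ev_n\circ\iota_j)$ are admissible.
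\end{itemize}
The last point holds because, for every $C$, eventually
$\ee^7\rho^{-C}\leq(\ee^2)^3$.

Now fix $\rho$, and start from $n_\emptyset=(\ee,\rho,\varphi)$. For words $w$
in the letters $1,\dots,m$ define $n_{jw}=(n_w)_j$. If $w$ has length $k$, the
first two components of $n_w$ are $\ee^{2^k}$ and $\rho K^{-k}$. For $\ee$
small in terms of $\rho$, these triples all lie in $\NN_K$, so the recursion
never stops.

Choose $t$-independent $\psi_1,\dots,\psi_m\in G$ that are affine on $[0,2]$
and map it onto disjoint subintervals of $(1,2)$. Put $\psi_\emptyset=\id$ and
$\psi_{jw}=\psi_j\psi_w$. The intervals $\psi_w[0,1]$ are pairwise disjoint.
Define
$$
\Xi(\cc)=\prod_w\psi_w\,\ev_{n_w}(\cc)\,\psi_w^{-1}\qquad(\cc\in\Pi) \ .
$$
For a generator $\cc$, a factor with $w$ of length $k$ differs from the
identity by at most $C_r^{k+1}\ee^{2^k}$ in the $C^r$ norm, where $C_r$ is
independent of $k$, $\ee$ and $\varphi$. Since
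$\sum_km^kC_r^{k+1}\ee^{2^k}=O(\ee)$, the product is smooth and is
$O(\ee)$-close to the identity in each $C^r$ norm. For small $\ee$ it is
therefore a diffeomorphism. The relations of $\Pi$ hold on each interval, so
$\Xi\colon\Pi\to G$ is a homomorphism.

Sorting the words by their first letter gives
$$
\Xi\iota=\varphi\cdot\prod_j\psi_j\,(\Xi\iota_j)\,\psi_j^{-1} \ .
$$
The right-hand side is the composition of
$(\iota,\iota_1,\dots,\iota_m)\colon\pi\to\Pi^{m+1}$ with a homomorphism to
$G$, because $\ev_{n_\emptyset}$ and the $\psi_j\Xi\psi_j^{-1}$ have disjoint
supports. As $\iota$ and the $\iota_j$ vanish on $H_1$, the K\"unneth formula
shows that the image of $z$ in $H_2(\Pi^{m+1})$ is the sum of its $m+1$
components. Writing $\approx$ for homologous, we obtain
\begin{alignat*}{1}
(\Xi\iota)_*z&\approx\varphi_*z+\sum_j(\psi_j\Xi\iota_j\psi_j^{-1})_*z\\
&\approx\varphi_*z+\sum_j(\Xi\iota_j)_*z\ \approx\ \varphi_*z+(\Xi\iota)_*z \ .
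\end{alignat*}
Thus $\varphi_*z=\partial y$.

The first homology is the image of a fixed chain in $\Pi^{m+1}$. The second
is the standard chain homotopy for conjugation. The third is the image of a
fixed chain realising~\eqref{eq:univ}. So $y$ has a fixed number of
simplices, and their vertices are fixed words in the $\psi_j$ and in elements
$O(\ee)$-close to the identity in $C^3$, with supports in a fixed compact set.
The $\psi_j$ do not depend on $t$. For every vertex $g$, therefore, $V_g$ is
bounded and its second component is $O(\ee)$. Hence $c(y)=O(\ee)$.
\end{proof}

\section{Codimension one}\label{s:one}

We begin with a Lie algebra cycle. Choose bump functions $\chi$ and $\eta$
supported in $(0,1)$, with $\chi=1$ near the support of $\eta$ and
$\int\eta=1$. For $i,j\in\{0,1,2\}$ put
$$
u_i=\chi x^i \ ,\qquad v_{ij}=\eta\,p_ip_j \ ,\qquad
(p_0,p_1,p_2)=(x^2,-2x,1) \ .
$$
The sums $\sum x^ip_i$, $\sum(x^i)'p_i$ and $\sum x^ip_i'$ all vanish. Hence
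\begin{equation}\label{eq:uv}
\sum_i[u_i,v_{ij}]=0 \ ,\qquad v_{ij}=v_{ji} \ .
\end{equation}
For functions $a,f$ of $t$ consider the element
$$
\xi(a,f)=\sum_{i,j}au_i\ww av_{ij}\ww afu_j
$$
of the third exterior power over $\Q$ of the space of $t$-dependent vector
fields. It is annihilated by the map
$$
X\ww Y\ww Z\longmapsto[X,Y]\otimes Z+[Y,Z]\otimes X+[Z,X]\otimes Y \ .
$$
Indeed, by~\eqref{eq:uv} the first term vanishes on summing over $i$, the
second on summing over $j$, and the third by symmetry.

Let $\omega(X\ww Y\ww Z)$ be the integral of the determinant whose columns are
$(X',\dot X',X'')$ and the corresponding vectors for $Y$ and $Z$. Expanding
and integrating by parts, we find
\begin{alignat*}{1}
\omega(\xi(a,f))&=-a^3\dot f\sum_{i,j}\int u_j'(u_i'v_{ij}''-u_i''v_{ij}')\\
&=-\frac32a^3\dot f\sum_{i,j}\int(u_i'u_j')''v_{ij}\ =\ -12a^3\dot f \ ,
\end{alignat*}
since only $i=j=2$ contributes to the last sum. For
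$\xi=\xi(\cos t,\sin t)+\xi(\sin t,-\cos t)$ we therefore have
\begin{equation}\label{eq:omega}
\omega(\xi)=-12(\cos^4t+\sin^4t)\leq-6 \ .
\end{equation}

\begin{thm}\label{t:cycle}
There is a class in $H_3(G)$ on which $c$ is a nowhere vanishing function of $t$.
\end{thm}
\begin{proof}
Take $\NN=(0,1)$, with $\ee$ the coordinate and $\rho=\frac14$. Let $L$ be the
Lie algebra over $\Q$ generated, modulo $\ee^{52}$, by the elements $\ee X$,
where $X$ runs through the finitely many vector fields occurring in $\xi$. It
is finite-dimensional, nilpotent and graded, and its abelianisation is the
degree one part $L_1$. By the above, $\xi\in\Lambda^3L_1$ is a cycle of $L$.

Choose a lattice $\Lambda\subset\exp L$. By Nomizu's theorem~\cite{No},
left-invariant forms compute the real cohomology of a compact nilmanifold.
Apply this to the nilmanifold of $\Lambda$ and to its projection onto the
torus with Lie algebra $L_1\otimes\R$. It follows that a non-zero integer
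multiple $k\xi$ lies in the image of $H_3(\Lambda)\to H_3(L_1)=\Lambda^3L_1$,
where $L_1$ is regarded as an abelian group.

The formal flow at time $-1$, truncated modulo $\ee^{52}$, defines a
homomorphism $\exp L\to F^1/F^{52}$. Here we use Taylor's formula to compare
formal and actual composition. We obtain a class in $H_3(F^1/F^{52})$ whose
image in $H_3(F^1/F^2)$ is $\pm k\xi$.

Now compare the Hochschild-Serre spectral sequences for the normal subgroups
$F^{52}\subset F^{26}$ of $F^1$. By Proposition~\ref{p:comm}, the map
$H_1(F^{52})\to H_1(F^{26})$ is zero. So the image of our class in
$H_3(F^1/F^{26})$ is annihilated by $d^2$. It is therefore transgressive, that
is, it comes from the relative group $H_3(F^1,F^{26})$. Thus there is a
$3$-chain $w$ in $F^1$, with $\partial w$ in $F^{26}$, that represents
$\pm k\xi$ in $H_3(F^1/F^2)$.

For $g=\id+\ee X\in F^1$ we have $V_g=\ee(X',\dot X',X'')+O(\ee^2)$. So,
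modulo $O(\ee^4)$, the cocycle $c$ is pulled back from a volume cocycle on the
abelian group $F^1/F^2$. On the torus class $X\ww Y\ww Z$ this takes the value
$\pm\ee^3\omega(X\ww Y\ww Z)$, with a universal sign. Hence, uniformly in $t$,
$$
c(w)=\pm k\ee^3\omega(\xi)+O(\ee^4) \ .
$$

As $b$ is a cocycle, $b(\partial w)=0$. Proposition~\ref{p:step}(2) gives
$\partial w=\sum_j\varphi_{j*}z+\partial e$, where $e$ is a chain in $F^{13}$,
and the $\varphi_j\colon\pi\to F^{13}$ satisfy $b(\varphi_{j*}z)=0$. Clearly
$c(e)=O(\ee^4)$. For some fixed $\rho'$ and all small $\ee$, the triples
$(\ee^4,\rho',\varphi_j)$ are admissible. Theorem~\ref{t:fill} provides chains
$y_j$ in $G$ with $\partial y_j=\varphi_{j*}z$ and $c(y_j)=O(\ee^4)$.

For a fixed small $\ee$, the chain $w-e-\sum y_j$ is a cycle in $G$. On it $c$
takes the value $\pm k\ee^3\omega(\xi)+O(\ee^4)$, which is nowhere zero
by~\eqref{eq:omega}.
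\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $q=1$]
Every three-dimensional integral homology class is represented by a closed
oriented manifold. So the class in Theorem~\ref{t:cycle} comes from a
connected $3$-manifold $N$ and a homomorphism $\pi_1N\to G$. By
Lemma~\ref{l:surgery} we may assume that $H_2(N,\Q)\to H_2(G,\Q)$ is zero.

Lemma~\ref{l:susp} gives a family on $N\times S^1$ for which $I$ is periodic
and nowhere zero. The fibre integral of $GV(\FF_t)$ is pulled back from
$H^2(G,\R)$, so it vanishes. The class $GV(\FF_t)$ also vanishes on the leaf
$N\times\{pt\}$. By the K\"unneth formula, $GV(\FF_t)=0$. Reparametrising as in
Section~\ref{s:flat} realises every $f$.
\end{proof}

\section{Higher codimension}\label{s:higher}

We describe a construction that raises the codimension by two. Let $E$ be the
flat plane bundle over a closed hyperbolic surface $\Sigma$ given by a lift of
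the holonomy to $SL_2(\R)$. Choose a metric on $E$ inducing the parallel area
form. Let $r$ be the radius and $Y$ the unit circle bundle. For the
tautological oriented orthonormal frame $e_1,e_2$ over $Y$ write
$\nabla e_1=\frac12\bb_0e_1+\al_0e_2$. Flatness gives $d\al_0=\bb_0\ww\al_0$.
The foliation of $Y$ defined by $\al_0$ is Roussarie's example, for which
$\int_Y\bb_0\ww d\bb_0\neq0$, see~\cite{GV}.

Let $P$ be a closed oriented $(2p+2)$-manifold with a family of codimension
$p\geq0$ foliations, given by forms $\al_P$ and $\bb_P$. Let $\cc$ be a family
of $1$-forms on $P$ with $d\cc\ww\al_P=0$. Choose functions $\phi(r)$ and
$m(r)$ that equal $r$ near $0$, with $\phi=0$ and $m=1$ near $1$, and $m>0$ on
$(0,1]$. On the product of $P$ with the unit disc bundle of $E$ put
$$
\al=\al_P\ww m(r)\al_0\ww\bigl(dr+\tfrac12\phi(r)(\bb_0-\cc)\bigr) \ .
$$
Near the zero section this is, up to sign, $\al_P$ times the vertical area
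form of the connection $\nabla-\frac12\cc$. So it is smooth, locally
decomposable and nowhere zero. Differentiating, we find $d\al=\bb\ww\al$ with
$$
\bb=\bb_P+s\cc+(1-s)\bb_0 \ ,\qquad s=\frac{1}{2m}\frac{d(m\phi)}{dr} \ .
$$
Here $s=1$ near $r=0$, and $s=0$ near $r=1$.

Near the boundary the resulting foliation is $\al_P=\al_0=dr=0$, whatever
$\cc$ is. We can therefore glue on a second copy in which $\cc$ is replaced
by $0$. This gives a family of transversely oriented foliations of codimension
$q=p+2$ on $P\times S$, where $S$ is an $S^2$-bundle over $\Sigma$.

\begin{prop}\label{p:raise}
Let $D$ be the exterior derivative on $P\times\R$, and put
$$
Q(\cc)=\int_0^1(1-s)\left(\int_P(\bb_P+\cc)\ww(D\bb_P+sD\cc)^{p+1}\right)ds \ .
$$
For the family on $P\times S$, the form $I(t)\,dt$ is a non-zero constant
multiple of $Q(\cc)-Q(0)$. If $\cc=-\bb_P$ and the Godbillon-Vey classes on
$P$ vanish, then so do those on $P\times S$.
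\end{prop}
\begin{proof}
We use~\eqref{eq:total}. On the first half, the part of $\bb\ww(D\bb)^{q+1}$
containing $dr$ is
$$
(q+1)\,\bb\ww ds\ww(\cc-\bb_0)\ww\bigl(D\bb_P+sD\cc+(1-s)d\bb_0\bigr)^q \ .
$$
Integration over $Y$ requires one factor $\bb_0$ and one factor $d\bb_0$. The
part of $\bb\ww(\cc-\bb_0)$ containing $\bb_0$ is $-(\bb_P+\cc)\ww\bb_0$. So
this half contributes $\pm q(q+1)\,Q(\cc)\int_Y\bb_0\ww d\bb_0$. The second
half has $\cc=0$ and the opposite orientation.

If $\cc=-\bb_P$, then $\bb=(1-s)(\bb_P+\bb_0)$ on the first half. There
$\bb\ww(d\bb)^q=0$, because $(d\bb_P+d\bb_0)^{p+2}=0$. On the second half,
$\bb\ww(d\bb)^q$ is a constant multiple of
$$
\bb_P\ww(d\bb_P)^p\ww(1-s)\,ds\ww\bb_0\ww d\bb_0 \ .
$$
So the Godbillon-Vey class is the product of that of $P$ with a class in
$H^4(S,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $q\geq2$]
For $q=2$, let $P$ be a $2$-torus, and take $p=0$, $\al_P=1$, $\bb_P=0$ and
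$$
\cc=\cos t\,d\theta_1+\sin t\,d\theta_2 \ .
$$
Then $\cc\ww D\cc=-dt\ww d\theta_1\ww d\theta_2$, so $I$ is a non-zero constant.

This family is the suspension of an action of $\pi_1(P\times\Sigma)$ on
$S^2\times T$. The action factors through the connected group
$C^\infty(T)\times SL_2(\R)$, whose first factor acts by the flow of
$\phi(r)\partial_r$ on one hemisphere. So it takes values in the identity
component $\Gamma$ of the group of diffeomorphisms preserving each
$S^2\times\{t\}$, and $\Gamma$ is perfect. Apply Lemma~\ref{l:surgery} to
$N=P\times\Sigma$. By Stokes's theorem, the suspension over $N'$ has the same
$I$. The fibre integrals of its Godbillon-Vey classes come from
$H^3(\Gamma,\R)$, so they vanish. For an oriented $S^2$-bundle over a
$4$-manifold, fibre integration is injective on $H^5$. Thus $GV(\FF_t)=0$, and
reparametrising proves the theorem for $q=2$.

Now suppose that the theorem holds in codimension $p\geq1$ on a manifold $P$,
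and take $\cc=-\bb_P$. Then $Q(\cc)=0$, while by~\eqref{eq:total} the form
$Q(0)$ is $\pm\frac12(p+1)\,dt$ times the invariant of the family on $P$. By
Proposition~\ref{p:raise} the theorem holds in codimension $p+2$ on
$P\times S$. The cases $q=1$ and $q=2$ start the induction.
\end{proof}

\begin{rem}
There is also an explicit example with $q=3$. Take $P=Y\times S^1$ with the
constant family pulled back from $Y$, and
$\cc=(\frac12\cos t-1)\bb_P+\sin t\,d\theta$. Then $Q(0)=0$, and $Q(\cc)$ is a
non-zero constant multiple of $(2+\cos t)\,dt$. So for all $q\geq2$ the
realisation of every $f$, without the condition $GV=0$, is independent of
Sections~\ref{s:small} to~\ref{s:one}.
\end{rem}

\section{Final comments}\label{s:last}

Taking $f=1$ in Theorem~\ref{t:main} shows that the invariants $DGV$ and $IGV$
of~\cite{K}, obtained by evaluating $TGV$ at $t=0$ and by integrating it over
$[0,1]$, are non-trivial in every codimension. The same follows for the class
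attached to infinitesimal deformations in~\cite{A1}.

The codimension one examples are not explicit. They use compact supports in
an essential way, and we do not know whether there are real analytic ones.
Theorem~\ref{t:fill} concerns only cycles close to the identity in a Gevrey
norm. It does not decide whether the classical Godbillon-Vey invariant is
injective on the second homology of the group of all compactly supported
diffeomorphisms of the line.

\end{document}
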